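\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optical design with the least number of reflectors, chains of Kantorovich potentials and the periscope problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $n+1$ is the least number of reflectors needed to produce, locally, an arbitrary real analytic correspondence between the rays of two wave fronts in $\R^{n+1}$. For smooth correspondences the number is three in $\R^3$ and at most $n+2$ in general. For parallel beams the same numbers of reflections suffice on any compact aperture.
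\end{abstract}

\section{Introduction}

Write the points of $\R^{n+1}$, $n\ge2$, as $(x,z)$ with $x\in\R^n$, and let $\kk$ be the unit vector of the $z$-axis. Suppose that a beam of rays parallel to $\kk$ strikes reflectors $R_1,\dots,R_m$ in succession and emerges parallel to $\kk$ again. The ray that entered over a point $x$ leaves over a point $f(x)$. Such a device is called a periscope. In illumination design one prescribes only the intensity produced by $f$. In imaging one prescribes $f$ itself, and one wants to know how many reflectors this takes. The same question can be asked for any two wave fronts and any diffeomorphism between their rays.

Two reflectors are well understood. Glimm and Oliker \cite{GO} identified them with the two Kantorovich potentials of a mass transfer problem with quadratic cost. In particular, $f$ must then be a gradient. Plakhov, Tabachnikov and Treschev \cite{PTT} asked for the least number of reflectors in the general case. They showed that in $\R^3$ four reflections suffice for parallel beams if $f$ reverses orientation, six if it preserves orientation, and at most seven for general fronts. Earlier, Croke and Hicks \cite{CH} had designed four-reflector systems in $\R^3$ using the Cartan--K\"ahler theorem, which requires analytic data. Three-reflector designs for the particular correspondence of an aplanat appear in \cite{NBM}. Tabachnikov \cite{Ta} observed that a count of functional parameters suggests at least $n+1$ reflectors, and recorded that the exact number was unknown.

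We prove the following.
\begin{itemize}
\item Every real analytic correspondence is realized near a given ray by $n+1$ reflectors. A generic one is not realized near any ray by fewer.
\item In $\R^3$ three reflectors suffice for every $C^\infty$ correspondence.
\item For $n\ge3$, every $C^\infty$ correspondence is realized by $n+2$ reflectors.
\end{itemize}
The existence statements exclude only a ray that is to be sent back along itself. They also hold for beams that have no wave front, under the necessary condition of Malus and Dupin. For parallel beams they hold on any compact aperture, provided that, as in \cite{PTT}, the reflectors may consist of finitely many pieces. The question is thus answered in $\R^3$, and for analytic data in every dimension. For $C^\infty$ data and $n\ge3$ we do not decide between $n+1$ and $n+2$.

The method of \cite{PTT} is to factor $f$ into gradient maps; see \cite{AG} for recent factorizations of this kind in all dimensions. This spends two reflectors on each free function. We instead impose the stationarity of the optical path length on \emph{every} pair of consecutive reflectors, so that each inner reflector belongs to two pairs, each resembling the pair of potentials in \cite{GO}. The result is a Pfaffian system whose infinitesimal solutions are factorizations of a matrix into symmetric matrices.

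For analytic data we solve this system by the Cartan--K\"ahler induction \cite{BCG}. For smooth data we use an iteration with smoothing \cite{N2}, in which the extra reflector supplies small rapid oscillations whose mean effect cancels the error. That use of oscillations is due to Nash \cite{N1}. We also borrow the repeated adjustment of amplitudes from K\"all\'en \cite{Ka} and the use of a mean stress from \cite{DS}. For the removal of oscillating errors to high order, compare \cite{CHI}.

Section \ref{stat} formulates the problem, and section \ref{geom} derives the Pfaffian system. Its infinitesimal solutions are constructed in section \ref{inf} and turned into exact ones in section \ref{loc}. The main theorems are stated and proved in section \ref{main}.

\section{Statement of the problem}\label{stat}

A \emph{beam} over an open set $U\subset\R^n$ is a pair of smooth maps $a:U\to\R^{n+1}$, $v:U\to S^n$, where $a$ is an immersion transversal to $v$. Its ray $x$ is the oriented line $a(x)+\R v(x)$. Put $\omega=\ip{v}{da}$. If $a$ parametrizes a wave front, then $\omega=0$.

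We are given an input beam $(a^-,v^-)$ and an output beam $(a^+,v^+)$, with corresponding rays carrying the same label $x$. For a periscope, $a^-=(x,0)$, $a^+=(f(x),0)$ and $v^\pm=\kk$.

A \emph{broken line} with vertices $r_1,\dots,r_m$ consists of a half-line arriving at $r_1$ in a direction $v_0$, segments $r_jr_{j+1}$ of lengths $l_j>0$ and unit directions $v_j$, and a half-line leaving $r_m$ in a direction $v_m$. These are its \emph{sides}. We require
\[
\nu_j=v_j-v_{j-1}\ne0,\qquad j=1,\dots,m.
\]
A \emph{chain over $x$} is a broken line with $v_0=v^-(x)$, $v_m=v^+(x)$ and
\[
r_1=a^-(x)+t^-v^-(x),\qquad r_m=a^+(x)+t^+v^+(x)
\]
for some real $t^\pm$.

\begin{definition}\label{def}
Hypersurfaces $R_1,\dots,R_m$ \emph{realize} the correspondence near $x_0$ if there is a smooth family of chains over the points $x$ near $x_0$ such that $r_j(x)\in R_j$ and $\nu_j(x)$ is normal to $R_j$. The system is \emph{unshaded} if the $R_j$ are disjoint and the chains meet them only at their vertices.
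\end{definition}

The condition on $\nu_j$ is the law of reflection. We recall in Lemma \ref{char} that it forces the Malus--Dupin condition
\begin{equation}\label{malus}
d\omega^-=d\omega^+,
\end{equation}
which is automatic for two wave fronts. We always assume that the output ray $x_0$ is not the input ray $x_0$ traversed backwards, since no system could then be unshaded.

\begin{problem}\label{prob}
Find the least $m$ such that any two beams satisfying (\ref{malus}) are joined near $x_0$ by a system of $m$ reflectors.
\end{problem}

\section{Geometric characterization of reflector systems}\label{geom}

Chains, together with their labels, form a manifold with coordinates $x$, $t^\pm$, $r_2,\dots,r_{m-1}$. Put $c=m-1$. The optical path lengths up to the vertices are $\tau_1=t^-$ and $\tau_{j+1}=\tau_j+l_j$. Since $dl_j=\ip{v_j}{dr_{j+1}-dr_j}$, we may define
\begin{equation}\label{theta}
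\theta_j=\ip{v_j}{dr_j}-d\tau_j-\omega^-
=\ip{v_j}{dr_{j+1}}-d\tau_{j+1}-\omega^-,\qquad 1\le j\le c.
\end{equation}
Using $\ip{v_0}{dr_1}=\omega^-+dt^-$ and $\ip{v_m}{dr_m}=\omega^++dt^+$, we get
\begin{equation}\label{sum}
\theta_j=\sum_{i\le j}\ip{\nu_i}{dr_i},\qquad
\sum_{i\le m}\ip{\nu_i}{dr_i}=\omega^+-\omega^--d(\tau_m-t^+).
\end{equation}
Under (\ref{malus}) we have locally $\omega^+-\omega^-=d\ell(x)$, with $\ell=0$ for wave fronts. The last sum is then $-d\beta$, where
\[
\beta=\tau_m-t^+-\ell(x)
\]
is the reduced optical path length. We have $\partial\beta/\partial t^+=\ip{v_{m-1}}{v_m}-1\neq0$. So the level sets of $\beta$ are hypersurfaces with local coordinates $x,t^-,r_2,\dots,r_{m-1}$. The identities (\ref{sum}) immediately give the following lemma.

\begin{lemma}\label{char}
If a reflector system exists, then (\ref{malus}) holds, and on its family of chains $\beta$ is constant and $\theta=(\theta_1,\dots,\theta_c)$ vanishes. Conversely, suppose a family of chains has these properties and each $r_j(x)$ is an immersion. Then the images of the $r_j$ realize the correspondence.
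\end{lemma}

\begin{remark}
Let $\omega^-=0$, and regard $\tau_j$ as a function on $R_j$. By (\ref{theta}), the equation $\theta_j=0$ says that the function
\[
|r'-r|+\tau_j(r)-\tau_{j+1}(r'),\qquad (r,r')\in R_j\times R_{j+1},
\]
vanishes with its differential at consecutive points of reflection. This is the contact condition for a pair of Kantorovich potentials. For a periscope with $m=2$, the constancy of $\beta$ reads $t^--t^+=(\beta^2-|x-f(x)|^2)/2\beta$, and $\theta_1=0$ reads $f=x+\beta\nabla t^-$. These are the relations of \cite{GO}.
\end{remark}

Fix a chain. Let $S_j$ be the linear reflection with normal $\nu_j$, so that $S_jv_{j-1}=v_j$. We call $S=S_m\cdots S_1$ the \emph{holonomy}. We identify $v_j^\perp$ with $v_0^\perp=\R^n$ by means of $S_j\cdots S_1$.

Let $H$ be the space of tangent vectors annihilated by $\theta$ and $d\beta$. By (\ref{sum}) it is given by $\dot r_j\perp\nu_j$ for all $j$. On $H$ the reflection $S_j$ fixes $\dot r_j$. Hence the projections of $\dot r_j$ to $v_{j-1}^\perp$ and $v_j^\perp$ are the same vector $q_j\in\R^n$, and $q_j$ determines $\dot r_j$. Thus $\dot x,q_2,\dots,q_{m-1}$ are coordinates on $H$, while
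\[
q_1=Q_1\dot x,\qquad q_m=Q_m\dot x .
\]
Here $Q_1$ and $SQ_m$ are the projections of $Da^\mp+t^\mp Dv^\mp$ along $v^\mp$. They are invertible for $t^\mp=0$, hence for all but finitely many $t^\mp$. When both are invertible we call $P=Q_mQ_1^{-1}$ the \emph{matrix of the chain}.

Since $\dot v_j=(q_{j+1}-q_j)/l_j$, the restriction $\Omega$ of $d\theta$ to $H$ takes the following value on a pair of vectors:
\begin{equation}\label{Omega}
\Omega_j=l_j^{-1}\bigl(\ip{q_{j+1}}{q_j'}-\ip{q_{j+1}'}{q_j}\bigr)-d\omega^-(\dot x,\dot x').
\end{equation}

\section{Infinitesimal solutions of Problem \ref{prob}}\label{inf}

Let $H$ be a space of dimension $cn$ with a projection onto $\R^n$, let $Y$ be the kernel of the projection, and let $\Omega$ be an $\R^c$-valued skew form on $H$. An \emph{infinitesimal solution} is a subspace $E$ that projects isomorphically onto $\R^n$ and on which $\Omega$ vanishes. Identify $E$ with $\R^n$. For $y\in Y$, $\gamma\in\R^c$ and a covector $\xi$, define elements of $\mathrm{Hom}(\R^n,\R^c)$ by
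\[
Ay=\Omega(y,\cdot)|_E,\qquad \sigma_\xi(\gamma,y)=\gamma\otimes\xi+Ay.
\]
Call $\xi$ \emph{noncharacteristic} if $\sigma_\xi$ is onto. Equivalently,
\begin{equation}\label{onto}
y\mapsto Ay|_{\ker\xi}\quad\text{maps $Y$ onto }\mathrm{Hom}(\ker\xi,\R^c).
\end{equation}
Call $E$ \emph{regular} if $A$ is injective and some $\xi$ is noncharacteristic. Then there is a linear surjection $\pi:\mathrm{Hom}(\R^n,\R^c)\to\R^n$ with kernel $AY$.

If $c=n+1$ and $\xi$ is noncharacteristic, the kernel of $\sigma_\xi$ is a line. Let $(\gamma(\xi),y(\xi))$ be a smooth local generator of it, and put
\[
T_\xi(\eta)=\pi\bigl(\Omega(y(\xi),\partial_\eta y(\xi))\otimes\xi\bigr).
\]
Another generator gives a positive multiple of $T_\xi$.

\begin{definition}
We distinguish three cases. A regular $E$ is called \emph{admissible} under the following conditions.
\begin{itemize}
\item[I.] (Analytic beams, $m=n+1$.) Nothing more is required.
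\item[II.] (Smooth beams, $n=2$, $m=3$.) The determinant of $\gamma\mapsto\pi(\gamma\otimes\xi)$ is a nondegenerate quadratic form in $\xi$.
\item[III.] (Smooth beams, $n\ge3$, $m=n+2$.) The maps $T_\xi$, together with the maps $\eta\mapsto\pi(\gamma\otimes\eta)$ for $\gamma\in\R^c$, span all linear maps $\R^n\to\R^n$.
\end{itemize}
\end{definition}

These conditions are open in $(\Omega,E)$. They are unaffected by linear changes of $\R^c$ and by linear changes of $H$ preserving $Y$.

\begin{lemma}\label{persist}
If $E$ is admissible for $\Omega$, then every $\Omega'$ near $\Omega$ has an admissible infinitesimal solution near $E$.
\end{lemma}

\begin{proof}
Take a noncharacteristic $\xi$ and a basis $e_1,\dots,e_n$ of $E$ with $e_1,\dots,e_{n-1}\in\ker\xi$. Define $e_k'=e_k+y_k$, $y_k\in Y$, successively by the linear equations $\Omega'(e_k+y_k,e_i')=0$, $i<k$. By (\ref{onto}) they have full rank, and so have a small solution.
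\end{proof}

For an invertible matrix $P$ consider the model form
\[
\Omega^P_j=\ip{q_{j+1}}{q_j'}-\ip{q_{j+1}'}{q_j},\qquad q_1=\dot x,\quad q_m=P\dot x.
\]
An infinitesimal solution of $\Omega^P$ or of (\ref{Omega}) has the form $q_j=Q_j\dot x$. It is \emph{nondegenerate} if all $Q_j$ are invertible. Call $P$ \emph{good} if $\Omega^P$ has a nondegenerate admissible infinitesimal solution. Good matrices form an open set, invariant under orthogonal conjugation.

\begin{lemma}\label{scale}
A chain with a good matrix carries a nondegenerate admissible infinitesimal solution. If $d\omega^-=0$, then $Q_2,\dots,Q_{m-1}$ may be taken arbitrarily small.
\end{lemma}

\begin{proof}
Use $Q_1\dot x$ as a new variable, and replace $q_j$ by $Nq_j$ for $1<j<m$. Multiply $\Omega_j$ by $l_j/N$ for $j=1,c$, and by $l_j/N^2$ otherwise. The resulting form tends to $\Omega^P$ as $N\to\infty$, so Lemma \ref{persist} applies. If $d\omega^-=0$, it equals $\Omega^P$ for every $N>0$.
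\end{proof}

We now describe the model by matrices. With $Q_1=\mathrm{Id}$, invertible $Q_j$ define an infinitesimal solution exactly when all $B_j=(Q_j^TQ_{j+1})^{-1}$ are symmetric. Solving for the $Q_j$ recursively turns the condition $Q_m=P$ into
\begin{equation}\label{prod}
B_1B_2^{-1}B_3\cdots B_c^{\pm1}=F,\qquad
F=\begin{cases}P,&c\text{ even},\\ (P^{-1})^T,&c\text{ odd}.\end{cases}
\end{equation}
Write $q_j=Q_j(\dot x+y_j)$, with $y_1=y_m=0$. Then
\[
(Ay)_j=B_j^{-1}(y_{j+1}-y_j),\qquad \pi(\zeta_1,\dots,\zeta_c)=\sum B_j\zeta_j .
\]
So $A$ is injective, and $\xi$ is noncharacteristic exactly when the vectors $B_j\xi$ span $\R^n$.

For a real matrix $G$, let $\Sigma_G$ be the space of symmetric $B$ with $GB$ symmetric. By a theorem of Frobenius it contains an invertible matrix; see \cite{TZ}. If $G$ has distinct complex eigenvalues, diagonalization shows that $\dim\Sigma_G=n$, so $\Sigma_G$ depends continuously on such $G$.

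For any $G$ we have $\Sigma_G\xi=\R^n$ for generic $\xi$. Indeed, a similarity of $G$ induces a congruence of $\Sigma_G$, so we may take $G=\bigoplus G_i$ with cyclic blocks. Then $\Sigma_G$ contains all $\bigoplus p_i(G_i)B^{(i)}$, where the $p_i$ are polynomials and $B^{(i)}\in\Sigma_{G_i}$ is invertible.

\begin{proposition}\label{good}
Let $P$ be invertible.
\begin{enumerate}
\item In case I with $n\ge3$, the matrix $P$ is good.
\item In cases I and II with $n=2$, the matrix $RP$ is good for all but finitely many $R\in SO(2)$.
\item In case III, the matrix $RP$ is good for some $R\in SO(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Take generic diagonal $B_3,\dots,B_n$. Their diagonals span a space $V$ of dimension $n-2$ that contains no coordinate axis, and (\ref{prod}) becomes $B_1=GB_2$ with $G$ not scalar.

The vectors $B_3\xi,\dots,B_n\xi$ span $V_\xi=\mathrm{diag}(\xi)V$. A fixed nonzero vector does not lie in $V_\xi$ for generic $\xi$. Since $G$ has finitely many eigenvalues, for generic $\xi$ the space $V_\xi$ contains the range of no matrix $G-\kappa\,\mathrm{Id}$.

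Let $\ell_1,\ell_2$ be linear forms defining $V_\xi$. The quadratic form $\ell_1(w)\ell_2(Gw)-\ell_2(w)\ell_1(Gw)$ is not zero, since unique factorization would otherwise give $\ell_i\circ G=\kappa\ell_i$ for both $i$. A generic $B_2\in\Sigma_G$ is therefore invertible and makes this form nonzero at $w=B_2\xi$. Then $B_1\xi,\dots,B_n\xi$ are independent.

2. Take an invertible $B_2\in\Sigma_{RP}$ and $B_1=RPB_2$. The form $\det(B_1\xi,B_2\xi)$ is nondegenerate exactly when $(\mathrm{tr}\,RP)^2-4\det P\ne0$. This is a trigonometric polynomial in the angle of $R$, and it is nonzero at an angle where the trace vanishes.

3. Replacing $P$ by $RP$ replaces $F$ by $RF$. We first choose $R$ and real symmetric invertible $B_1,\dots,B_n$ with three properties:
\begin{itemize}
\item the alternating product of $B_1,\dots,B_{n-1}$ is $F$;
\item $B_1B_2^{-1}$ has distinct eigenvalues;
\item after a common complex congruence all $B_j$ are diagonal, their diagonals are independent, and the solution of $\sum_i\kappa_i(B_j)_{ii}=\delta_{jn}$ has all $\kappa_i\ne0$.
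\end{itemize}

Let $n\ge4$. By the singular value decomposition we may assume that $F$ is diagonal. We take diagonal $B_j$. For each $i$, the vector $((B_1)_{ii},\dots,(B_{n-1})_{ii})$ must lie on the hypersurface $t_1t_2^{-1}t_3\cdots=F_{ii}$ in $\R^{n-1}$. No nonzero linear form vanishes on an open part of it. So we can choose these $n$ vectors successively so that any $n-1$ are independent and their ratios $t_1/t_2$ are distinct. A generic diagonal $B_n$ completes the choice.

Let $n=3$. We may assume that $F$ is $\mathrm{diag}(d_1,d_2,d_3)$, with $d_1,d_2>0$, followed by a right-angle rotation about the third axis. Its eigenvalues $\pm i\sqrt{d_1d_2},d_3$ are distinct. Take an invertible $B_2\in\Sigma_F$, $B_1=FB_2$ and $B_3=F^2B_2$. Diagonalizing $F$ gives the three properties.

Now let $C$ be a real symmetric matrix whose off-diagonal entries are nonzero after the congruence, and put $B_{n+1}=B_n+\e C$. By the continuity of $\Sigma_G$, we can restore (\ref{prod}) through changes of $B_1,B_2$ that tend to zero with $\e$. It remains to check the spanning condition for small $\e\neq0$.

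The kernel of $\sigma_\xi$ is given by $\sum\gamma_jB_j\xi=0$ and $y_j=-\sum_{i<j}\gamma_iB_i\xi$. Let a dot denote $\partial_\eta$, and put $s_i=\ip{B_i\xi}{\xi}$. Then
\[
\Omega_j(y,\dot y)=-\gamma_j\ip{\xi}{\dot y_j}+\ip{\dot\gamma_j\xi+\gamma_j\eta}{y_j}
=\sum_{i<j}s_i(\gamma_j\dot\gamma_i-\gamma_i\dot\gamma_j).
\]
For generic $\xi$ write $C\xi=\sum_{j\le n}\psi_j(\xi)B_j\xi$. We can take $\gamma_{n+1}=-1$ and $\gamma_j=\delta_{jn}+\e\psi_j$ for $j\le n$. Up to $O(\e^2)$, the last display vanishes for $j<n$, equals $\e\sum_{i<n}s_i\dot\psi_i$ for $j=n$, and equals $-\e\sum_{i\le n}s_i\dot\psi_i$ for $j=n+1$. Hence
\[
\e^{-1}T_\xi(\eta)\longrightarrow-s_n\,\partial_\eta\psi_n(\xi)\,B_n\xi\qquad(\e\to0).
\]
It suffices to show that these limits, together with $B_n$, span all matrices.

If they do not, there is a matrix $Z\ne0$ with $\mathrm{tr}\,Z=0$ and $\partial_{Z\xi}\psi_n(\xi)\equiv0$. This rational identity also holds for complex $\xi$. In the diagonalizing coordinates $\psi_n=\sum_i\kappa_i(C\xi)_i/\xi_i$. The double pole along $\xi_i=0$ shows that $(C\xi)_i(Z\xi)_i$ vanishes there, so $Z$ is diagonal. The identity becomes
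\[
\sum_{i\ne k}\kappa_iC_{ik}(Z_{kk}-Z_{ii})\,\xi_k/\xi_i\equiv0.
\]
So $Z$ is scalar, and therefore zero. This is a contradiction.
\end{proof}

The rotation $R$ will be supplied by nearly grazing reflections.

\begin{lemma}\label{graze}
Let $p$ be an interior point of a side, other than the last, of a broken line, and let $k\ge n-1$. Insert $k$ vertices, the first at $p$ and the others arbitrarily near $p$, and move the end of that side arbitrarily little. The holonomies obtained in this way are dense among the orthogonal maps that take the initial direction to the final one and have the appropriate determinant.
\end{lemma}

\begin{proof}
Let $w$ be the direction of the side. An orthogonal map of $w^\perp$ is a product of at most $n$ reflections. If its determinant is $(-1)^k$, it is therefore a product of exactly $k$, with unit normals $u_1,\dots,u_k\perp w$.

Put $w_0=w$ and $w_i=(w_{i-1}+\e u_i)/|w_{i-1}+\e u_i|$. Starting at $p$, follow the directions $w_1,\dots,w_{k-1}$ for a distance $\e$ each. Continue in the direction $w_k$, and move the end of the side by $O(\e)$ onto this ray. Since $w_i-w_{i-1}=\e u_i+O(\e^2)$, the new reflections tend to the prescribed ones. The other reflections tend to what they were.
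\end{proof}

\section{From infinitesimal to exact solutions}\label{loc}

\begin{proposition}\label{exact}
Let $\mathcal K$ be a compact set of pairs $(p,E)$, where $p$ is a chain and $E$ is an admissible infinitesimal solution at $p$. Let $\e>0$. For all small $h$ and every $(p,E)\in\mathcal K$ there is a smooth family of chains over the ball $|x-x(p)|\le h$, with $\beta$ constant and $\theta=0$, such that:
\begin{itemize}
\item its value at the center is within $\e h$ of $p$;
\item its differential is everywhere within $\e$ of the linear map with graph $E$.
\end{itemize}
In case I the family is analytic.
\end{proposition}

The proof occupies this section. By compactness, it suffices to treat a sequence along which $h\to0$ and $(p,E)$ converges.

On the level set of $\beta$ through $p$, take affine coordinates $(x,g,y)\in\R^n\times\R^c\times Y$ centered at $p$. Choose them so that $x$ is the translated label, $dg=\theta$ at $p$, and $y=0$ on $E$. Substitute $(hx,h^2g,hy)$ for $(x,g,y)$ and divide $\theta$ by $h^2$. By Taylor's formula, the limit is $dg$ plus a form in $x,y$ with linear coefficients and differential $\Omega$. After adding a quadratic polynomial in $x,y$ to $g$, the rescaled forms $\theta^h$ therefore converge to
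\[
\theta^0=dg+\Omega(y,dx)+\tfrac12\Omega(y,dy).
\]
The convergence is in $C^\infty$ on compact sets, and in case I it is uniform on complex compact sets.

It suffices to find solutions $u=(g,y)$ of $\theta^h=0$ tending to zero in $C^1$ on a neighborhood of $x=0$ that depends only on $\theta^0$. The size of this neighborhood is immaterial, since $h$ may be multiplied by a constant.

\begin{proof}[Proof in case I]
Rotate the coordinates so that $dx_n$ is noncharacteristic. Starting from $u(0)=0$, we construct $u$ on $\R^k=\{x_{k+1}=\dots=x_n=0\}$ for $k=1,\dots,n$. With $U_i=(e_i,\partial_iu)$, impose
\begin{equation}\label{CK}
\theta^h(U_k)=0,\qquad d\theta^h(U_k,U_i)=0\quad(i<k).
\end{equation}
These equations are affine in $\partial_ku$. For $\theta^0$, at $u=0$ and $\partial_iu=0$, they read $\partial_kg=0$, $\Omega(\partial_ky,e_i)=0$, and have full rank by (\ref{onto}).

Restrict $\partial_ku$ to a fixed complement of their kernel. Then (\ref{CK}) becomes $\partial_ku=\Psi^h(x,u,\partial_1u,\dots,\partial_{k-1}u)$, where $\Psi^h\to\Psi^0$ on a fixed polydisc and $\Psi^0(x,0)=0$. Apply the Cauchy--Kovalevskaya theorem with the data already found on $\R^{k-1}$. The method of majorants gives solutions that are uniformly bounded on a fixed polydisc. They tend to zero by Montel's theorem and uniqueness.

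By (\ref{CK}), the pullback $\sum\vartheta_idx_i$ of $\theta^h$ satisfies $\vartheta_k=0$ and $\partial_k\vartheta_i=0$. Since $\vartheta_i=0$ on $\R^{k-1}$ for $i<k$, the pullback vanishes on $\R^k$.
\end{proof}

We turn to cases II and III. Let $\|\cdot\|_k$ be the $C^k$ norm on $I=[-1,1]^n$. After multiplication by the inverse of the coefficient of $dg$, the system is
\[
\Phi(u)=dg+\mathsf a(x,u)+\mathsf b(x,u)\,dy=0,
\]
where $\mathsf a\to Ay$ and $\mathsf b\to\frac12\Omega(y,\cdot)$ as $h\to0$. All constants below are independent of $h$.

In case III, fix noncharacteristic $\xi_1,\dots,\xi_K$ that suffice for the spanning condition. In case II, put $K=0$. For a large parameter $\Lambda$, set
\[
\mu_\alpha=\Lambda^{\alpha+2}\quad(1\le\alpha\le K),\qquad M=\Lambda^{K+2}.
\]
A \emph{profile} is a trigonometric polynomial in $\vartheta\in\R^K$ whose coefficients are smooth functions on $I$. We write $W=\Oc(\e)$ if the degree of $W$ is bounded and $|\partial_x^kW|\le C_k\e\Lambda^k$ for every $k$, with bounds independent of $\Lambda$ and $\e$. Thus $\Oc(\e)\Oc(\e')=\Oc(\e\e')$.

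At the end we substitute $\vartheta_\alpha=\mu_\alpha\ip{\xi_\alpha}{x}$. Accordingly $d$ acts on profiles as $d_x+\sum\mu_\alpha\xi_\alpha\partial_{\vartheta_\alpha}$, and it takes $\Oc(\e)$ to $\Oc(M\e)$. The \emph{mean} of a profile is its average over $\vartheta$.

\begin{lemma}\label{step}
There are $\kappa,h_0>0$ with the following property for $h<h_0$. Suppose that $0<\delta\le M^{-3}$ and
\[
\|\bar u\|_4\le2\kappa,\qquad \|\bar u\|_{k+4}\le C_k\Lambda^k\ \ (k\ge0),\qquad \Phi(\bar u)=\Oc(\delta^2/\Lambda).
\]
Then for every $N$ and all large $\Lambda$ there is a smooth $u'$ with
\[
\|u'-\bar u\|_k\le C_k'\delta M^k\ \ (k\ge0),\qquad \|\Phi(u')\|_0\le\Lambda^{-N}.
\]
The $C_k'$ and the threshold for $\Lambda$ depend only on $N$ and the constants in the hypotheses.
\end{lemma}

\begin{proof}
Write $u'=\bar u+(g-\mathsf b(x,\bar u)y,\,y)$, with a new unknown $w=(g,y)$. The terms linear in $dy$ cancel, and
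\begin{gather*}
\Phi(u')=\Phi(\bar u)+Lw+\mathcal N_2(w)+\mathcal N_3(w),\\
Lw=dg+A(x)y+A'(x)g,\qquad \mathcal N_2(w)=\mathsf q(w,w)+\mathsf p(w)\,dy.
\end{gather*}
Here $\mathsf q$ is bilinear, $\mathsf p$ is linear, and $\mathcal N_3$ is affine in $dy$ and at least cubic in $(w,dy)$.

The coefficients depend on $x,\bar u,d\bar u$. So they and their first two derivatives are $\Oc(1)$. For small $\kappa$ and $h_0$, the coefficients $A(x),A',\mathsf q,\mathsf p$ are as close as we wish in $C^2$ to the model values $A,0,0,\frac12\Omega(y,\cdot)$. This is the only condition imposed on $\kappa$ and $h_0$.

Our $w$ will be $\Oc(\delta)$. Replacing $\mathcal N_3$ by a Taylor polynomial of high degree therefore causes an error of at most $C\Lambda^{-N-1}$. We do so, and we compute modulo $\Oc(\Lambda^{-N-1})$. Steps 1 and 2 are empty in case II.

\smallskip
\emph{Step 1: oscillating terms.} For a bounded $k\in\mathbb Z^K\setminus\{0\}$, let $\alpha$ be the last index with $k_\alpha\ne0$, and put $\mu=k_\alpha\mu_\alpha$. The mode $e^{ik\cdot\vartheta}$ has frequency $\mu\xi$ with $\xi=\xi_\alpha+O(1/\Lambda)$. We have
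\[
L\bigl(e^{ik\cdot\vartheta}(\gamma/(i\mu),y)\bigr)=e^{ik\cdot\vartheta}\bigl[\sigma_\xi(\gamma,y)+(i\mu)^{-1}(d\gamma+A'\gamma)\bigr],
\]
where $\sigma_\xi$ is now formed with $A(x)$. It has the right inverse $\sigma_\xi^+=\sigma_\xi^T(\sigma_\xi\sigma_\xi^T)^{-1}=\Oc(1)$. The second term in the bracket gains a factor $\Lambda/|\mu|\le\Lambda^{-2}$. A truncated Neumann series therefore solves $LV=e$ with $V=\Oc(\e)$, for every real $e=\Oc(\e)$ of mean zero with $\e\le1$.

Let $(\hat\gamma,\hat y)(x)$ be the orthogonal projection of the model generator onto $\ker\sigma_{\xi_\alpha}$. For a real function $a(x)=\Oc(\e)$, $\e\le1$, put
\begin{gather*}
(\gamma^0,y^0)=a(\hat\gamma,\hat y),\qquad (\gamma^{l+1},y^{l+1})=-\sigma_{\xi_\alpha}^+(d\gamma^l+A'\gamma^l),\\
W_\alpha(a)=\mathrm{Re}\sum_{l\le N}(i\mu_\alpha)^{-l}\bigl(\gamma^l/(i\mu_\alpha),y^l\bigr)e^{i\vartheta_\alpha}.
\end{gather*}
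Then $W_\alpha(a)=\Oc(\e)$ is linear in $a$, and $LW_\alpha(a)=0$ to our accuracy. The amplitude $a$ is arbitrary. This freedom is what the extra reflector provides.

\smallskip
\emph{Step 2: the mean effect of a wave.} With $w^0=(0,y^0)$ and $w^1=(\gamma^0,y^1)$,
\[
W_\alpha(a)=w^0\cos\vartheta_\alpha+\mu_\alpha^{-1}w^1\sin\vartheta_\alpha+\Oc(\e\Lambda^2\mu_\alpha^{-2}).
\]
So the mean of $\mathcal N_2(W_\alpha(a))$ is
\[
\tfrac12\bigl[\mathsf q(w^0,w^0)+\mathsf p(w^0)(dy^0+y^1\otimes\xi_\alpha)-\mathsf p(w^1)\,y^0\otimes\xi_\alpha\bigr]+\mathsf r_\alpha(a,a).
\]
The remainder $\mathsf r_\alpha$ is bilinear. Since $\Lambda^2/\mu_\alpha\le1/\Lambda$, it takes $\Oc(\e)\times\Oc(\e')$ to $\Oc(\e\e'/\Lambda)$.

Each term in the bracket is a multiple of $a^2$ or of $a\,da$. So the main part equals $\mathcal T_\alpha(a^2)$, where $\mathcal T_\alpha$ is a linear first order operator with coefficients $\Oc(1)$ close to their model values. In the model, differentiating $\sigma_\xi(\gamma(\xi),y(\xi))=0$ shows that $y^1\equiv\partial_{da}y(\xi_\alpha)$ modulo $y(\xi_\alpha)$. The model operator is thus
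\[
\mathcal T_\alpha\rho=\tfrac14\,\Omega\bigl(y(\xi_\alpha),\partial_{d\rho}y(\xi_\alpha)\bigr)\otimes\xi_\alpha .
\]
It has no term of order zero, and $\pi\mathcal T_\alpha\rho=\frac14T_{\xi_\alpha}(d\rho)$. Products of two waves with different $\alpha$ have mean zero.

\smallskip
\emph{Step 3: the equation for the mean.} We claim that for $e(x)=\Oc(\e)$ the equation
\begin{equation}\label{mean}
\mathcal L(w,\rho):=Lw+\sum\mathcal T_\alpha\rho_\alpha=e
\end{equation}
has a solution with $\rho=\Oc(\e)$ and $w=\Oc(M\e)$. Apply a smooth family of surjections $\pi(x)$, close to $\pi$, with kernels $A(x)Y$. This leaves $n$ first order equations for $(g,\rho)$. Once they hold, $y$ is found algebraically, at the cost of one factor $\Lambda$.

In case III, the principal coefficients of the scalar unknowns $g_j,\rho_\alpha$ are $n\times n$ matrices that span all matrices. So there is a smooth matrix $Z(x)$ such that the substitution $(g,\rho)=Z\phi$, $\phi\in\R^n$, reduces the system to
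\[
\partial_1\phi+J(x)\phi=\pi e .
\]
Here $J=\Oc(1)$, and $\|J\|_0$ is bounded in terms of the model. Solve with $\phi=0$ on $x_1=0$. Gronwall's inequality, applied to successive derivatives, gives $\phi=\Oc(\e)$. It also gives $\|\rho\|_0\le C\|e\|_0$, with $C$ depending only on the model.

The function $e=\sum\mathcal T_\alpha1$ is uniformly small. Subtracting the corresponding solution from $w=0$, $\rho_\alpha=1$, we obtain
\[
\mathcal L(w^*,\rho^*)=0,\qquad \rho_\alpha^*\ge\tfrac12,\quad\rho^*=\Oc(1),\quad w^*=\Oc(M).
\]

In case II put $w^*=0$. Extend $\pi e$, and the deviations of the coefficients from the model, with compact support in a larger square. We use a fixed extension operator that is bounded in every $C^k$.

If the quadratic form of case II is indefinite, the system is strictly hyperbolic. In suitable linear coordinates $(t,s)$, diagonalization gives
\[
(\partial_t+\lambda_l\partial_s)\phi_l+(J\phi)_l=\Oc(\e),\qquad l=1,2,
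\]
with $\lambda_l,d\lambda_l,J=\Oc(1)$. Solve along characteristics with zero initial data. Gronwall's inequality bounds the $s$-derivatives, and the equation then bounds the others. This gives $g=\Oc(\e)$.

If the form is definite, continue the coefficients periodically and the right side antiperiodically. By Fourier series, the model operator is an isomorphism $H^1\to L^2$ of antiperiodic functions. So is its small perturbation. Differentiating the equation gives $\|g\|_{H^{k+1}}\le C_k\e\Lambda^k$, and Sobolev's inequality gives $g=\Oc(\Lambda\e)$. Since $M=\Lambda^2$, the claim follows.

\smallskip
\emph{Step 4: successive corrections.} We seek $w=W+V$, where $W=\sum W_\alpha(\sqrt{\rho_\alpha})$ and
\begin{equation}\label{class}
\rho=\delta^2\rho^*+\Oc(\delta^2/\Lambda),\qquad V=\Oc(M\delta^2).
\end{equation}
For large $\Lambda$ we have $\rho_\alpha\ge\delta^2/4$, and so $W=\Oc(\delta)$. The residual is
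\[
e=\Phi(\bar u)+LV+\mathcal N_2(W)+\mathcal F,
\]
where $\mathcal F=\mathcal N_2(W+V)-\mathcal N_2(W)+\mathcal N_3(W+V)=\Oc(M^2\delta^3)$. Note that $M^2\delta\le1/\Lambda$.

Start with $\rho=\delta^2\rho^*$. Let $V$ be $\delta^2w^*$ plus the profile from Step 1 that cancels the oscillating part of $\mathcal N_2(W)=\Oc(M\delta^2)$. By Step 2, $e=\Oc(\delta^2/\Lambda)$.

Now suppose $e=\Oc(\e)$ with $\e\le\delta^2/\Lambda$. Solve (\ref{mean}) with right side equal to minus the mean of $e$, and add the solution to $(V,\rho)$. Then $\sqrt{\rho_\alpha}$ changes by $\Oc(\e/\delta)$, and $\mathcal N_2(W)$ changes by $\Oc(M\e)$. By Step 1, a further correction $\Oc(M\e)$ of $V$ cancels the oscillating parts of this change and of $e$.

What remains is the change in $\sum\mathsf r_\alpha$, which is $\Oc(\e/\Lambda)$, and the change in $\mathcal F$, which is $\Oc(M^2\delta\e)$. So the new residual is $\Oc(\e/\Lambda)$, and (\ref{class}) still holds. After $N$ repetitions the residual is $\Oc(\Lambda^{-N-1})$. Substituting the phases gives $u'$.
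\end{proof}

\begin{proof}[Proof of Proposition \ref{exact} in cases II and III]
Put $b=2K+5$, and let $s\ge40b$ be an integer. Say that $u$ has property $(s,\lambda)$ if
\[
\|u\|_s\le\lambda^s,\qquad\|\Phi(u)\|_0\le\lambda^{-s}.
\]
We claim that there is $\lambda_s$ for which the following holds. If $\lambda\ge\lambda_s$, $\|u\|_4\le\kappa$ and $u$ has property $(s,\lambda)$, then some $u'$ has both properties $(s,\lambda^b)$ and $(s+1,\lambda^b)$, and
\begin{equation}\label{incr}
\|u'-u\|_l\le1/\lambda\qquad\text{for }l\le s/(10b).
\end{equation}

Let $\Lambda=\lambda^2$, so that $M=\lambda^{b-1}$. The standard smoothing operators on a cube give $\bar u$ with
\[
\|\bar u\|_{k+4}\le C_k\Lambda^k\|u\|_4,\qquad \|u-\bar u\|_l\le C\Lambda^{l-s}\|u\|_s\le C\lambda^{2l-s}\quad(l\le s).
\]
Hence $\|\bar u\|_4\le2\kappa$, $\|\Phi(\bar u)\|_0\le C\lambda^{2-s}$ and $\|\Phi(\bar u)\|_{2k}\le C_k\Lambda^{2k}$. Interpolation gives $\Phi(\bar u)=\Oc(\lambda^{1-s/2})$.

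So Lemma \ref{step} applies with $\delta=\lambda^{-s/5}$ and $N=b(s+1)$. For large $\lambda$ it gives $\|u'\|_k\le CM^k\le\lambda^{bk}$ for $k=s,s+1$, and $\|\Phi(u')\|_0\le\lambda^{-b(s+1)}$. Also $\|u'-u\|_l\le C(\lambda^{2l-s}+\lambda^{bl-s/5})$, which gives (\ref{incr}). This proves the claim.

Choose $\lambda\ge\lambda_{40b}$ with $\sum_{i\ge0}\lambda^{-b^i}\le\kappa$. For small $h$, the function $u=0$ has property $(40b,\lambda)$. Apply the claim repeatedly, raising $s$ by one whenever the new parameter is at least $\lambda_{s+1}$. Then $s\to\infty$, and by (\ref{incr}) the iterates converge in every $C^l$. The limit solves $\Phi(u)=0$ and satisfies $\|u\|_4\le\sum\lambda^{-b^i}$, which can be made arbitrarily small.
\end{proof}

\section{Existence of systems with the least number of reflectors}\label{main}

We first make the parameter count of \cite{Ta} rigorous. No assumption about shading is needed here.

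\begin{theorem}\label{lower}
There is an integer $k$, depending only on $n$, with the following property. Let $f:U\to\R^n$ be smooth. For almost every polynomial map $\varphi$ of degree at most $k$, no periscope with $1\le m\le n$ reflections realizes $f+\varphi$ near any point of $U$.
\end{theorem}

\begin{proof}
One reflection changes the direction of a ray, so let $2\le m\le n$. Write $r_m=r_{m-1}+lv_{m-1}$. By Lemma \ref{char}, $\beta=\tau_{m-1}+l-\ip{r_m}{\kk}$ is constant. Hence
\[
l=\frac{\beta-\tau_{m-1}+\ip{r_{m-1}}{\kk}}{1-\ip{v_{m-1}}{\kk}}.
\]
So the $k$-jet at $x_0$ of the realized map is a smooth function of $x_0$, of $\beta$, and of the $(k+1)$-jets of $R_1,\dots,R_{m-1}$. Here $R_j$ is written as a graph over $v_{j-1}(x_0)^\perp$. These data range over a manifold of dimension at most
\[
n+1+(n-1)\binom{n+k+1}{n}.
\]
If the realized map is $f+\varphi$, then $\varphi$ is the difference between its Taylor polynomial at $x_0$ and that of $f$. So $\varphi$ is a smooth function of the same data. The space of all $\varphi$ has dimension $n\binom{n+k}{n}$, which is larger when $k$ is large. The exceptional $\varphi$ therefore have measure zero.
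\end{proof}

\begin{theorem}\label{local}
Two beams satisfying (\ref{malus}) are joined near $x_0$ by an unshaded system of
\begin{itemize}
\item[I.] $n+1$ analytic reflectors, if the beams are analytic;
\item[II.] three smooth reflectors, if the beams are smooth and $n=2$;
\item[III.] $n+2$ smooth reflectors, if the beams are smooth and $n\ge3$.
\end{itemize}
The numbers in I and II cannot be lowered, and the number in III cannot be lowered by more than one.
\end{theorem}

\begin{proof}
Choose $p$ on the input ray $x_0$ and $p'$ on the output ray $x_0$, avoiding the finitely many points where $Q_1$ or $Q_m$ is singular. Choose $p''$ on the input ray beyond $p$. If the two rays lie on different lines, take each of these points off the other line. If the rays coincide, take the points in the order $p,p',p''$.

In either case, $p''$ and $p'$ are the vertices of a broken line from the input ray to the output ray. Insert $m-2$ vertices starting at $p$, as in Lemma \ref{graze}. The matrices of the resulting chains are dense in a coset $SO(n)P$. By Proposition \ref{good}, one of them is good.

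Move the inner vertices slightly so that all vertices are distinct and no side contains a vertex other than its ends. The matrix remains good. Lemma \ref{scale}, Proposition \ref{exact} and Lemma \ref{char} now give the reflectors. Small pieces of them are unshaded, because each is transversal to its two sides and is at a positive distance from the other sides.

The last assertion follows from Theorem \ref{lower}, applied to small polynomial perturbations of the identity.
\end{proof}

In particular, since two reflectors produce only gradients \cite{GO,PTT}, a periscope in $\R^3$ whose map is not a gradient near $x_0$ needs exactly three reflectors there.

We now pass to a full aperture. The input and output apertures may overlap.

\begin{theorem}\label{global}
Let $D\subset\R^n$ be compact, and let $f$ be a diffeomorphism of a neighborhood of $D$ onto an open subset of $\R^n$. Let $m=n+1$ if $f$ is analytic or $n=2$, and $m=n+2$ otherwise. Then there is a finite family of disjoint compact reflectors with the following property. For every $x\in D$ outside a finite union of hyperplanes, the ray arriving over $x$ in the direction $\kk$ is reflected exactly $m$ times and leaves over $f(x)$ in the direction $\kk$.
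\end{theorem}

\begin{proof}
Let $D'$ be a compact neighborhood of $D$ on which $f$ is bi-Lipschitz with constant $C_0\ge1$, and put $C=4\sqrt n\,C_0$. Fix a unit vector $e\perp\kk$ and the cone $\Gamma=\{v:\ip{v}{e}>0.9|v|\}$. Cover $D$ by the cubes $I_i\subset D'$ of a grid of small side $h\le1$, with centers $x_i$. Each cube will receive its own $m$ reflectors.

\smallskip
\emph{Step 1: positions of the first and last reflectors.} Let $w_i$ denote either all the points $x_i$ or all the points $f(x_i)$. They are $h/C_0$-separated. So they can be given colors $\chi_i\in\{1,\dots,N\}$, with $N$ independent of $h$, such that points within $8Ch$ of each other have different colors. Put
\[
n_i=\lfloor\ip{w_i}{e}/h\rfloor,\qquad z_i=11Ch(2Nn_i+\chi_i).
\]
The heights $z_i$ are bounded independently of $h$. We claim that the balls of radius $Ch$ about the points $(w_i,z_i)$ are disjoint, and that no segment with direction in $\Gamma$ joins two of them.

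Suppose such a segment exists, of length $t\ge0$. Let $\Delta$ be the difference of the two centers, and put $d=|n_i-n_{i'}|$. Then $\ip{\Delta}{e}\ge0.9t-2Ch$ and $|\Delta|\le t+2Ch$. Hence
\[
|\Delta|\le2\ip{\Delta}{e}+6Ch\le(2d+8C)h.
\]
If $d=0$, the colors differ, so the heights differ by at least $11Ch$. If $d\ge1$, the heights differ by at least $11Cdh$. Both conclusions contradict the last display.

Denote the heights in the two families by $z_i$ and $z_i'$. Raise the second family by a constant $z_0$ independent of $h$. Take $z_0$ so large that the second family lies above the first, and no line with direction in $\Gamma$ meets balls of both.

\smallskip
\emph{Step 2: positions of the inner reflectors.} Consider broken lines with vertices $0,p_2,\dots,p_{m-1},0$, with $v_0=v_m=\kk$ and $p_2,p_{m-1}\in\Gamma$. For every $x\in D'$, one of them has a holonomy $S$ for which $S^{-1}Df(x)$ is good. This follows from Proposition \ref{good}:
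\begin{itemize}
\item In case I with $n\ge3$, any such line will do.
\item For $n=2$, take a unit vector $p_2\in\Gamma$ orthogonal to $\kk$. Then $S$ acts on $\R^2$ as the reflection with normal $p_2$, and we vary $p_2$.
\item In case III, apply Lemma \ref{graze} to the line $0,e,0$, inserting $n-1$ vertices at the point $e/2$ of its first segment.
\end{itemize}
By compactness, $D'$ is a finite union of compact sets, each served by one such line. Perturb the inner vertices of all these lines so that they are distinct and off the $z$-axis, and so that no side contains any vertex other than its ends.

For each inner vertex $p_j$, fix a linear isometry $J_j:\R^n\to\nu_j^\perp$. Using a line that serves $x_i$, define a chain over $x_i$ by
\[
r_1=(x_i,z_i),\qquad r_j=Lp_j+J_jx_i\ \ (1<j<m),\qquad r_m=(f(x_i),z_0+z_i').
\]
The vertices form clusters of bounded diameter near $0$ and near the points $Lp_j$. As $L\to\infty$, the directions of the sides tend uniformly to those of the chosen lines. Fix $L$ so large that the following hold, with uniform margins:
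\begin{itemize}
\item each side avoids all clusters except those at its ends;
\item $v_1$ and $-v_{m-1}$ lie in $\Gamma$;
\item the sides at an inner cluster are transversal to the hyperplane containing it;
\item the chains, for all $h$, lie in one compact set of chains with good matrices.
\end{itemize}

\smallskip
\emph{Step 3: the reflectors.} Let $\e>0$. By Lemmas \ref{scale} and \ref{persist}, the compact set of chains is covered by a compact set $\mathcal K$ of nondegenerate admissible infinitesimal solutions with $|\dot r_j|\le\e|\dot x|$ for $1<j<m$. Apply Proposition \ref{exact} with high accuracy. For small $h$ we obtain reflectors $r_j(I_i)$. We check that no ray meets a reflector it should not meet.

Each reflector is parametrized over a cube with a nearly constant injective differential. Its chords are therefore nearly tangent to it, and a side does not meet its own end reflectors a second time.

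The inner reflectors of one cluster lie within $O(\e h)$ of points that are $h$-separated in a hyperplane. For small $\e$ they are disjoint, and a segment joining two of them makes an angle $O(\e)$ with that hyperplane. Such a segment cannot lie on a side.

The first and last reflectors are graphs over $I_i$ and $f(I_i)$, with normals $v_1-\kk$ and $\kk-v_{m-1}$. Their slopes are less than $2$, so they lie in the balls of Step 1. Hence they are disjoint, and the first and last segments of a chain meet none of them except their own.

Finally, the ray arriving over an interior point $x$ of $I_i$ meets no first reflector other than its own, and the last reflectors all lie higher. Likewise, the ray leaving over $f(x)$ meets no other last reflector, and the first reflectors all lie lower.
\end{proof}

\end{document}
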